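\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amssymb,microtype}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\bE}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cR}{\mathcal R}
\newcommand{\QM}{\mathrm{QM}}
\newcommand{\qb}[1]{\left\langle #1\right\rangle_q}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ad}{ad}

\begin{document}
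\title[Iterated Eisenstein integrals and hook moments]
{Iterated Eisenstein integrals and $q$-brackets of hook moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Bloch--Okounkov theorem to negative even powers of hook
lengths. We prove that the $q$-bracket of a product of $r$ negative hook
moments is a linear combination of iterated Eisenstein integrals of depth
at most $r$. Inserting shifted symmetric functions only introduces
quasi-modular coefficients. The theorem holds in every level. As
applications, we treat all products of the even weighted $t$-hook
functions of Bringmann--Ono--Wagner and Nekrasov--Okounkov sums with any
number of parameters, and we prove that the expansions of these
$q$-brackets at $q=1$ terminate. An explicit identity shows that
quasi-modular forms and single Eisenstein integrals do not suffice.
\end{abstract}

\maketitle

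\section*{Introduction}

Averages over partitions occur in the enumeration of covers of a torus, in
the intersection theory of Hilbert schemes, and in gauge theory. For a
function $f$ on partitions, the basic average is the $q$-bracket
\[
\qb f=\frac{\sum_\lambda f(\lambda)q^{|\lambda|}}
{\sum_\lambda q^{|\lambda|}}.
\]
Bloch and Okounkov \cite{BO} proved that it is quasi-modular for every $f$
in the algebra $\Lambda^*$ of shifted symmetric functions. Since the
$q$-bracket is not multiplicative, the substance of their theorem lies in
the products of the generators.

This paper solves the corresponding problem for the hook moments
\[
H_a(\lambda)=\sum_{u\in\lambda}h_u^{-a},\qquad a\in2\Z,
\]
where $h_u$ is the hook length of the box $u$. For $a\le0$ they belong to
$\Lambda^*$ \cite[Theorem 13.5]{CMZ}. The negative moments
$H_2,H_4,\dots$ do not, and three kinds of results are available for them.
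Bringmann, Ono and Wagner \cite{BOW} studied the $q$-bracket of a single
moment, or of its restriction to hook lengths divisible by $t$. It is an
Eichler integral of an Eisenstein series. Chen, M\"oller and Zagier
\cite[Theorem 16.1]{CMZ}, in their work on Siegel--Veech constants, proved
that $\qb{H_2f}-\qb{H_2}\qb f$ is quasi-modular for $f\in\Lambda^*$.
Finally, the Nekrasov--Okounkov formula \cite{NO,We,Han} and Carlsson's
theorem \cite{Ca} describe the $q$-bracket of $f\in\Lambda^*$ times one
elementary symmetric function of the numbers $h_u^{-2}$; see also
\cite{WZ}. These results leave open the nature of the $q$-bracket of a
general product, beginning with $H_2H_4$.

The answer is given by iterated integrals. Let $D=q\partial_q$, and let
$\cI_r$ be the span of the series
\[
I(f_1,\dots,f_n)=D^{-1}\bigl(f_1D^{-1}(f_2\cdots D^{-1}(f_n)\cdots)\bigr),
\]
where at most $r$ of the $f_i$ are Eisenstein series and the others are
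equal to $1$. Let $\QM$ be the algebra of quasi-modular forms. Our main
result, Theorem~\ref{main}, states that
\[
\qb{H_{a_1}\cdots H_{a_r}}\in\cI_r,\qquad
\qb{fH_{a_1}\cdots H_{a_r}}\in\QM\cdot\cI_r
\]
for all even $a_i\ge2$ and all $f\in\Lambda^*$. More generally, we allow
the hook lengths to be weighted by even functions of period $N$, and then
the forms have level $N$.

The proof has two steps:
\[
\text{$q$-brackets}\longrightarrow\text{graph sums}
\longrightarrow\text{iterated Eisenstein integrals}.
\]
In the fermionic description of partitions, a hook moment is quadratic in
independent occupation variables. Joint cumulants of hook moments are
therefore sums over graphs, with rational functions of $q^k$ at the
vertices and poles along the edges. Applying $D$ to such a sum deletes or
contracts an edge. When a deletion disconnects the graph, summation over
translations of the detached part produces at most one Eisenstein series.

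Several of these techniques have precedents. The fermionic description is
the one used in \cite{KZ,BO}. For free bosons, expansions of $q$-traces in
graphs or cumulants, followed by extraction of a constant term, give the
quasi-modularity theorems of \cite{GM,HMM}. Our partial fraction lemma is
of the same type as the reduction of multitangent functions \cite{Bou}.
Simplifying a graph by repeated differentiation is the idea of the sieve
of D'Hoker and Green \cite{DG} for modular graph forms. The spaces $\cI_r$
are familiar from the theory of elliptic multiple zeta values
\cite{En,BMS}.

There are three applications.

\medskip\noindent
(1) \textit{Hook length generating functions.}
The theorem covers arbitrary products of the Bringmann--Ono--Wagner
functions $f_{a,t}$ with even $a$, where $t$ may vary from factor to
factor. It also covers all coefficients of the Nekrasov--Okounkov sums with
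several parameters.

\medskip\noindent
(2) \textit{Expansions at $q=1$.}
For $q=e^{-\beta}$, each of our $q$-brackets is a polynomial in
$\beta^{\pm1}$ and $\log\beta$, up to an exponentially small error. This
property fails for $H_a$ with odd $a$, so the parity assumption cannot be
removed.

\medskip\noindent
(3) \textit{A double Eisenstein integral.}
For $G_k=2\sum_{n\ge1}\sigma_{k-1}(n)q^n$ with even $k$, we prove
\begin{multline*}
\qb{H_2H_4}-\qb{H_2}\qb{H_4}
=3I(1,1,G_4,1,G_4)+9I(1,1,1,G_4,G_4)\\
+D^{-5}\Bigl(-\tfrac7{10}G_8+\tfrac54G_6-\tfrac1{20}G_4\Bigr).
\end{multline*}
This series is not a polynomial in quasi-modular forms and elements of
$\cI_1$.

\medskip
Section~\ref{s:prelim} introduces the functions on partitions and the
spaces of $q$-series. Section~\ref{s:graph} studies graph sums, without
reference to partitions. In Section~\ref{s:main} we compute the cumulants
and deduce the main theorem. The applications occupy
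Section~\ref{s:app}.

\subsection*{AI Declaration}
This paper was written by a large language model.

\section{Hook moments and iterated integrals}\label{s:prelim}

We fix an integer $N\ge1$. A function on $\Z^n$ is called \emph{periodic}
if it is invariant under $N\Z^n$. A \emph{quasi-polynomial} is a finite
sum of products of periodic functions and polynomials. In one variable,
the quasi-polynomials are spanned by the functions $\eta^tt^m$, where
$m\ge0$ and $\eta^N=1$. The letter $\eta$ always denotes an $N$-th root of
unity. We put $0^0=1$ and $\sgn0=0$. Vector spaces are complex, and
$0<q<1$ unless stated otherwise.

\subsection{Hook moments}
The algebra $\Lambda^*$ is generated by the functions
\[
P_j(\lambda)=\sum_{i\ge1}\bigl((\lambda_i-i)^j-(-i)^j\bigr),\qquad j\ge1.
\]

\begin{definition}
For an even integer $a$ and an even periodic function
$\chi\colon\Z\to\CC$, define the \emph{hook moment}
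\[
H_{a,\chi}(\lambda)=\sum_{u\in\lambda}\chi(h_u)h_u^{-a}.
\]
It is called \emph{negative} if $a\ge2$. Let $\cH_r$ be the span of the
products of at most $r$ negative hook moments. Let $\cA$ be the algebra
generated by $\Lambda^*$ and the hook moments with $a\le0$.
\end{definition}

\subsection{Eisenstein series}
Let $\QM$ be the span of the quasi-modular forms of all weights for
$\Gamma_1(N)$. For $m\ge0$ and $d\ge1$, define
\[
G_{m,d,\eta}
=\sum_{t,l\ge1}\bigl(\eta^t+(-1)^{m+d}\eta^{-t}\bigr)t^ml^{d-1}q^{tl}.
\]
Up to additive constants, $G_{0,k,\eta}$ and $G_{k-1,1,\eta}$ are
Eisenstein series of weight $k$ for $\Gamma_1(N)$, which are modular for
$k\ne2$ and quasi-modular for $k=2$ (see \cite[Chapter 4]{DS}). Since
$DG_{m,d,\eta}=G_{m+1,d+1,\eta}$, we have
\begin{equation}\label{GQM}
G_{m,d,\eta}\in\QM\qquad\text{for all }m\ge0,\ d\ge1.
\end{equation}
Let $\cE$ be the span of the series $G_{0,k,\eta}$, $k\ge1$.

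\subsection{Iterated Eisenstein integrals}
Consider the ring of polynomials in $\log q$ whose coefficients are
holomorphic in the unit disc. The operator $D$ is surjective on this ring
and has kernel $\CC$. Let $D^{-1}F$ be the primitive of $F$ in which the
coefficient of $q^0(\log q)^0$ vanishes. Define
\[
I(\varnothing)=1,\qquad
I(f_1,\dots,f_n)=D^{-1}\bigl(f_1\,I(f_2,\dots,f_n)\bigr).
\]

\begin{definition}
The space $\cI_r$ of \emph{iterated Eisenstein integrals of depth at most
$r$} is spanned by the $I(f_1,\dots,f_n)$, $n\ge0$, in which at most $r$
entries belong to $\cE$ and the remaining entries are $1$. We put
$\cI_{-1}=0$ and
\[
\cJ_r=\cI_r+\cE\cdot\cI_{r-1}.
\]
\end{definition}

\begin{lemma}\label{iter}
We have $\cI_r\cI_s\subset\cI_{r+s}$ and $\cI_r\cJ_s\subset\cJ_{r+s}$.
If $DF\in\cJ_r$, then $F\in\cI_r$.
\end{lemma}
\begin{proof}
The product of the iterated integrals of two words is the sum of the
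iterated integrals of their shuffles. Indeed, the two sides have the same
constant term and, by induction on the length, the same derivative. This
gives the inclusions. The last assertion follows from
$D^{-1}\cJ_r\subset\cI_r$ and $\CC\subset\cI_r$.
\end{proof}

\section{Graph sum theorem}\label{s:graph}

\subsection{Special functions}
Define the rational functions
\[
c_1(y)=\frac{1+y}{2(1-y)},\qquad
c_d(y)=(y\partial_y)^{d-1}c_1(y),\qquad d\ge1.
\]
They satisfy
\begin{gather}
c_d(y)=\tfrac12\delta_{d,1}+\sum_{l\ge1}l^{d-1}y^l\quad(|y|<1),\qquad
c_d(1/y)=(-1)^dc_d(y),\label{cexp}\\
c_d(e^s)=(-1)^d(d-1)!\,s^{-d}+O(1)\qquad(s\to0).\label{cpole}
\end{gather}
At the pole we use the convention
\[
c_d(1)=0,\qquad d\ge1.
\]
We also let $c_0$ be the indicator function of the point $y=1$.

For $k\in\Z$ and $d\ge1$, put $C_d(k)=c_d(q^k)$. This function of $q$ is
holomorphic in the unit disc, and
\begin{equation}\label{DC}
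C_d(0)=0,\qquad DC_d(k)=k\,C_{d+1}(k).
\end{equation}
The functions $c_2,\dots,c_n$ form a basis of the rational functions which
vanish at $0$ and $\infty$ and whose only pole is at $1$, of order at most
$n$. Therefore
\begin{equation}\label{cprod}
c_dc_e\in\operatorname{span}(c_2,\dots,c_{d+e}),\qquad d,e\ge2.
\end{equation}
The resulting identities also hold at $y=1$, where both sides vanish.

Let $B$ be a finite set with labels $d_v\ge1$, $v\in B$, not all equal
to~$1$. For a nonempty subset $J\subset B$ and $k\in\Z^B$, let
$\delta_J(k)=1$ if $k$ is constant on $J$, and $\delta_J(k)=0$ otherwise.
In the first case, $k_J$ denotes the common value.

\begin{lemma}[Partial fractions]\label{PF}
There are functions of the form
\begin{equation}\label{rJ}
r_{J,d}(k)=\delta_J(k)\sum_{e\in\Z_{\ge0}^{B\setminus J}}\mu(J,d,e)
\prod_{v\notin J}C_{d_v+e_v}(k_v-k_J),
\qquad\varnothing\ne J\subset B,\ d\ge0,
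\end{equation}
such that, for all $k\in\Z^B$ and $y\in\CC^\times$,
\begin{equation}\label{PFeq}
\prod_{v\in B}c_{d_v}(yq^{k_v})
=\sum_{J}\sum_{d\ge0}r_{J,d}(k)\,c_d(yq^{k_J}),\qquad
\sum_Jr_{J,1}(k)=0.
\end{equation}
The constants $\mu(J,d,e)$ are independent of $k$ and $q$, and vanish
unless $d+\sum_ve_v\le\sum_{v\in J}d_v$.
\end{lemma}
\begin{proof}
Since $C_d(0)=0$ for $d\ge1$, an expression of the form \eqref{rJ}
vanishes unless $J$ is a full level set of $k$. So we only need to
consider level sets.

Let $\varphi(y)$ be the product in \eqref{PFeq}, regarded as a rational
function. Its poles are among the points $q^{-k_J}$, and
\begin{equation}\label{local}
\varphi(q^{-k_J}e^s)=\prod_{v\in J}c_{d_v}(e^s)\cdot
\prod_{v\notin J}\sum_{j\ge0}C_{d_v+j}(k_v-k_J)\frac{s^j}{j!}.
\end{equation}
Define
\begin{equation}\label{rdef}
\begin{aligned}
r_{J,d}&=\frac{(-1)^d}{(d-1)!}\,[s^{-d}]\,\varphi(q^{-k_J}e^s),
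\qquad d\ge1,\\
r_{J,0}&=-[s^0]\Bigl(\varphi(q^{-k_J}e^s)
-\sum_{d\ge1}r_{J,d}\,c_d(e^s)\Bigr).
\end{aligned}
\end{equation}
By \eqref{local}, these functions have the required form. By
\eqref{cpole}, the difference
\[
\varphi(y)-\sum_J\sum_{d\ge1}r_{J,d}\,c_d(yq^{k_J})
\]
has no poles on the Riemann sphere, so it is constant. Some label is at
least $2$, hence $\varphi(0)=\varphi(\infty)=0$. The values of the
difference at $0$ and $\infty$ are therefore
$\mp\frac12\sum_Jr_{J,1}$, and both must vanish. This proves \eqref{PFeq}
away from the points $q^{-k_J}$.

At $y=q^{-k_J}$, the left side of \eqref{PFeq} is zero by our convention.
Taking $[s^0]$ in the identity just proved shows that the terms on the
right with $J'\ne J$ add up to $-r_{J,0}$. The terms with $J'=J$ add up to
$r_{J,0}$, so the right side vanishes too.
\end{proof}

For $z\in\CC^\times\setminus q^\Z$ or $z=1$, and for $m,d\ge0$, define
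\[
W_{m,d,\eta}(z)=\sum_{t\in\Z}\eta^tt^m
\Bigl(c_d(zq^t)-\tfrac12\delta_{d,1}\sgn t\Bigr).
\]
The summands decay exponentially by \eqref{cexp}. We have
$W_{m,0,\eta}(z)=\delta_{m,0}\delta_{z,1}$.

\begin{lemma}\label{W}
Let $d\ge1$. The function $W_{m,d,\eta}$ is holomorphic on
$\CC^\times\setminus q^\Z$, and
\begin{enumerate}
\item $W_{m,d,\eta}(1)=G_{m,d,\eta}$;
\item the Laurent expansion of $W_{m,d,\eta}(e^s)$ at $s=0$ belongs to
$\QM(\!(s)\!)$;
\item the mean value of $W_{m,d,\eta}$ on the circle $|z|=q^{1/2}$ is
$\frac12\delta_{m,0}\delta_{d,1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The series converges locally uniformly. Assertions (1) and (3) follow
term by term from \eqref{cexp}. For small $s\ne0$, the same expansion
gives
\[
W_{m,d,\eta}(e^s)=\delta_{m,0}\,c_d(e^s)
+\sum_{j\ge0}G_{m,d+j,\eta}\frac{s^j}{j!}.
\]
Now (2) follows from \eqref{GQM}.
\end{proof}

\subsection{Graph sums}

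\begin{definition}\label{graph}
A \emph{graph} is a finite oriented multigraph without loops, possibly
with one distinguished vertex, called the \emph{root}. The set of the
other vertices is denoted by $V$. Each $v\in V$ has a label $d_v\ge1$, and
is called \emph{light} if $d_v=1$ and \emph{heavy} otherwise. We require
that every light vertex has exactly one neighbour, that this neighbour is
not light, and that they are joined by at least two edges.

A \emph{weight} on a graph is a finite sum of functions on $\Z^V$, each
of which is a periodic function times a polynomial in the heavy variables.
\end{definition}

The \emph{rank} $\rk\Gamma$ is the number of vertices of $\Gamma$,
including the root, minus the number of connected components. Thus a
connected rooted graph has rank $|V|$.

Extend $k\in\Z^V$ by zero at the root. For an edge $e$ from $u$ to $v$,
put $k_e=k_v-k_u$. Let $[n]=1/n$ for $n\ne0$, and $[0]=0$. For a graph
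$\Gamma$ with a weight $P$, and for $z\in\CC^\times\setminus q^\Z$ or
$z=1$, define
\[
S_z(\Gamma,P)=\sum_{k\in\Z^V}P(k)\prod_e[k_e]
\prod_{v\in V}c_{d_v}(zq^{k_v}),\qquad
S(\Gamma,P)=S_1(\Gamma,P).
\]
This sum converges absolutely. Indeed, the sum over each light variable is
bounded by a constant times $\sum_{j\ne0}j^{-2}$, and the factors at the
heavy vertices decay exponentially. The convergence is locally uniform in
$z\in\CC^\times\setminus q^\Z$. For $z=1$, it is locally uniform in the
disc $|q|<1$.

Let $\Gamma^v$ be obtained from $\Gamma$ by raising $d_v$ by one, so that
$v$ is heavy in $\Gamma^v$. By \eqref{DC},
\begin{equation}\label{DS}
DS(\Gamma,P)=\sum_{v\in V}S(\Gamma^v,k_vP).
\end{equation}

\begin{lemma}[Deletion and contraction]\label{DelCon}
Let $\Gamma$ be a connected rooted graph with a weight $P$, and let $v$ be
a heavy vertex. Then $S(\Gamma,k_vP)$ is a linear combination of
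\begin{enumerate}
\item sums $S(\Gamma\setminus e,P)$, where $e$ is an edge with no light
end;
\item sums $S(\Gamma',P')$, where $\Gamma'$ is a connected rooted graph
with fewer edges and fewer vertices than $\Gamma$, and $P'$ is periodic if
$P$ is.
\end{enumerate}
If every edge of $\Gamma$ has a parallel edge, then only sums of the first
kind occur, and their graphs are connected.
\end{lemma}
\begin{proof}
Choose a simple path from the root to $v$. It contains no light vertex,
since a light vertex has only one neighbour. We have $k_v=\sum\pm k_e$,
summed over the edges of the path. Since $k_e[k_e]=1-\delta_{k_e,0}$, the
sum $S(\Gamma,k_eP)$ is $S(\Gamma\setminus e,P)$ minus the part of
$S(\Gamma\setminus e,P)$ with $k_e=0$.

This part vanishes if $e$ has a parallel edge, because $[0]=0$. It also
vanishes if one end of $e$ is the root, because $C_d(0)=0$. Otherwise we
identify the two heavy ends of $e$ and apply \eqref{cprod}, obtaining sums
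of the second kind.
\end{proof}

\subsection{Summation over translations}
A graph without a root has a translation-invariant edge product. Summing
over translations gives it a root.

\begin{proposition}\label{transl}
Let $B$ be a connected graph without a root, with $n\ge1$ vertices and a
weight $P$. Then $S_z(B,P)$ is a finite linear combination, with
coefficients independent of $z$ and $q$, of products
\[
A(z)\,S(B',P').
\]
Here $A$ is $1$ or one of the functions $W_{m,d,\eta}$, and $B'$ is a
connected rooted graph of rank at most $n-1$, with the same edges as $B$.
Edges which are parallel in $B$ remain parallel in $B'$.

If $P$ is periodic, then every product has one of the following forms:
\begin{enumerate}
\item $A$ is $1$ or $W_{0,d,\eta}$, and $P'$ is periodic;
\item $A=1$ and $P'=k_v\chi$, where $v$ is heavy and $\chi$ is periodic.
\end{enumerate}
\end{proposition}
\begin{proof}
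By Definition~\ref{graph}, $B$ has a heavy vertex $b$. Write $k_v=l_v+t$
with $l_b=0$. By linearity we may assume that $P(k)=\eta^tt^mP_1(l)$,
where $P_1$ is a weight. If $P$ is periodic, then $m=0$ and $P_1$ is
periodic. Define the finite sum
\[
\pi(j)=\frac12\sum_{t\in\Z}\eta^tt^m\bigl(\sgn(t+j)-\sgn t\bigr),
\qquad j\in\Z.
\]
The difference $\pi(j+1)-\pi(j)$ is the average of the values of
$\eta^tt^m$ at $t=-j$ and $t=-j-1$. Hence $\pi$ is a quasi-polynomial of
degree at most $m+1$. Using both identities in \eqref{PFeq}, we obtain
\begin{multline}\label{tsum}
\sum_{t\in\Z}\eta^tt^m\prod_vc_{d_v}(zq^{t+l_v})\\
=\sum_{J,d}r_{J,d}(l)\biggl(\eta^{-l_J}\sum_{i=0}^m\binom mi
(-l_J)^{m-i}W_{i,d,\eta}(z)+\delta_{d,1}\pi(l_J)\biggr).
\end{multline}
Multiply this by $P_1(l)\prod_e[l_e]$, insert \eqref{rJ}, and sum
over~$l$. Terms in which an edge has both ends in $J$ vanish. In the other
terms put $k'_v=l_v-l_J$, so that
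\[
k'_v=0\quad(v\in J),\qquad l_v=k'_v-k'_b,\qquad l_J=-k'_b.
\]
The variables $k'_v$ with $v\notin J$ run through all integers.

The sum over these variables is a graph sum for the graph $B'$ obtained by
collapsing $J$ to a root and giving $v\notin J$ the label $d_v+e_v$. No
label has decreased, so $B'$ satisfies Definition~\ref{graph}. The
polynomial factors involve only variables which were heavy in $B$, so they
define a weight $P'$. In particular, each term converges absolutely, which
justifies summing the terms separately. The last assertion follows by
taking $m=0$ in \eqref{tsum}.
\end{proof}

\subsection{Graph sum theorem}

\begin{theorem}\label{GST}
Let $\Gamma$ be a rooted graph of rank $r$.
\begin{enumerate}
\item If $\Gamma$ is connected and $\chi$ is periodic, then
$S(\Gamma,\chi)\in\cI_r$.
\item For every weight $P$, we have $S(\Gamma,P)\in\QM\cdot\cI_r$.
\end{enumerate}
\end{theorem}
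\begin{proof}
(1) We prove this assertion together with
\begin{equation}\label{aux}
S(\Gamma,k_v\chi)\in\cJ_r\qquad
\text{for $\Gamma$ connected, $v$ heavy and $\chi$ periodic},
\end{equation}
by induction on the number $n$ of edges. For $n=0$, the graph consists of
the root and both statements are trivial. By \eqref{DS} and
Lemma~\ref{iter}, statement \eqref{aux} for all graphs with $n$ edges
implies (1) for these graphs. It remains to deduce \eqref{aux} from the
two statements for graphs with fewer edges.

Apply Lemma~\ref{DelCon}. The resulting sums over connected graphs belong
to $\cI_r$ by induction. If $\Gamma\setminus e$ is disconnected, it
consists of a rooted component $\Gamma_0$ and a component $B$ without a
root. Let $B$ have $s$ vertices, so that $\rk\Gamma_0=r-s$. Expanding
$\chi$ in characters, we write $S(\Gamma\setminus e,\chi)$ as a sum of
products $S(\Gamma_0,\chi')S(B,\chi'')$ with periodic weights. The first
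factor belongs to $\cI_{r-s}$. Proposition~\ref{transl} with $z=1$,
Lemma~\ref{W}(1) and the induction hypothesis give
\[
S(B,\chi'')\in(\CC+\cE)\cdot\cI_{s-1}+\cJ_{s-1}\subset\cJ_s.
\]
By Lemma~\ref{iter}, the product belongs to $\cJ_r$.

(2) We use induction on the total number of vertices and edges. Suppose
that $\Gamma$ has a component $B$ without the root. Then $S(\Gamma,P)$ is
a sum of products $S(\Gamma\setminus B,P')S(B,P'')$. The induction
hypothesis applies to the first factor. By Proposition~\ref{transl},
Lemma~\ref{W}(1), \eqref{GQM} and induction, the second factor belongs to
$\QM\cdot\cI_{\rk B}$. The ranks add up to $r$.

Suppose that $\Gamma$ is connected. By linearity, we may assume that $P$
is periodic or that $P=k_vP_1$ with $v$ heavy. In the first case we use
(1). In the second case, Lemma~\ref{DelCon} gives smaller graphs of rank
at most $r$.
\end{proof}

\section{The \texorpdfstring{$q$}{q}-brackets of hook moments}
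\label{s:main}

\subsection{Occupation variables}
Fix a real number $z<0$. Let $n_x\in\{0,1\}$, $x\in\Z$, be independent
random variables with
\[
\bE_z(n_x)=\frac{-zq^x}{1-zq^x}.
\]
Define
\[
s_x=\tfrac12-n_x,\qquad \xi_x=n_x-\mathbf 1_{x<0}.
\]
The probability that $\xi_x\ne0$ is $O(q^{|x|})$. Hence, almost surely,
\[
\{x:n_x=1\}=\{\lambda_i-i+c:i\ge1\}
\]
for a unique partition $\lambda$ and a unique integer $c$. We have
$\sum_x\xi_x=c$ and $\sum_xx\xi_x=|\lambda|+\binom c2$. The probability of
$(\lambda,c)$ is thus proportional to
$(-z)^cq^{\binom c2}q^{|\lambda|}$. Consequently
\begin{equation}\label{Eq}
\bE_z f(\lambda)=\qb f
\end{equation}
for every function $f$ of polynomial growth in $|\lambda|$. In
particular, the left side does not depend on $z$.

For a quasi-polynomial $\phi$, define the \emph{linear statistic}
\[
L_\phi=\sum_{x\in\Z}\phi(x)\xi_x.
\]
The boxes of $\lambda$ correspond to the pairs $x>y$ with $n_x=1$ and
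$n_y=0$, and the hook length is $x-y$. So the number of hooks of length
$k$ is
\begin{equation}\label{Nk}
N_k=\sum_xn_x(1-n_{x-k})
=\sum_x\bigl(\tfrac14-s_xs_{x-k}\bigr)-\frac k2.
\end{equation}
For the second equality we used $\sum_x(s_x-s_{x-k})=k$.

\begin{lemma}\label{linear}
Every element of $\cA$, evaluated at $\lambda$, is a polynomial in linear
statistics.
\end{lemma}
\begin{proof}
We have $c=L_1$ and
\[
\sum_x(x-c)^j\xi_x=P_j(\lambda)
+\sum_x(\mathbf 1_{x<c}-\mathbf 1_{x<0})(x-c)^j.
\]
The last sum is a polynomial in $c$. This proves the claim for $P_j$.

For $a\le0$, the function $g(k)=\chi(k)k^{-a}$ is an even
quasi-polynomial. Substitute $n_x=\xi_x+\mathbf 1_{x<0}$ in
$H_{a,\chi}=\sum_{x>y}g(x-y)n_x(1-n_y)$. Since $\xi_x^2=\xi_x$ for
$x\ge0$ and $\xi_x^2=-\xi_x$ for $x<0$, we obtain
\[
H_{a,\chi}=\sum_x\hat g(x)\xi_x-\frac12\sum_{x,y}g(x-y)\xi_x\xi_y,
\]
where $\hat g(x)=\frac12g(0)+\sum_{k=1}^xg(k)=-\hat g(-x-1)$ for $x\ge0$.
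We have $\hat g(x)-\hat g(x-1)=g(x)$ for all $x\in\Z$, so $\hat g$ is a
quasi-polynomial. The double sum is a finite sum of products of two linear
statistics.
\end{proof}

\subsection{Cumulants}
We write $\kappa(X_1,\dots,X_n)$ for joint cumulants with respect to
$\bE_z$. We have $\bE_zs_x=c_1(zq^x)$. Differentiating the logarithm of
the moment generating function of $s_x$ gives
\begin{equation}\label{scum}
\kappa(s_{x_1},\dots,s_{x_d})=
\begin{cases}
(-1)^{d-1}c_d(zq^{x_1})&\text{if }x_1=\dots=x_d,\\
0&\text{otherwise}.
\end{cases}
\end{equation}

We use the formula of Leonov and Shiryaev \cite{LS}. Let
$\Sigma=\Sigma_1\sqcup\dots\sqcup\Sigma_n$ be a finite set, and let
$X_i=\prod_{\sigma\in\Sigma_i}Y_\sigma$. Then
\begin{equation}\label{LSf}
\kappa(X_1,\dots,X_n)=\sum_{\Pi}\prod_{v\in\Pi}
\kappa(Y_\sigma:\sigma\in v).
\end{equation}
The sum runs over the set partitions $\Pi$ of $\Sigma$ whose join with
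$\{\Sigma_1,\dots,\Sigma_n\}$ has one block.

\begin{proposition}\label{cum}
Let $X_1,\dots,X_r$ be negative hook moments and let $X_{r+1},\dots,X_n$
be linear statistics, where $n\ge2$ and $0\le r\le n$. Then
$\kappa(X_1,\dots,X_n)$ is a finite linear combination, with constant
coefficients, of sums $S_z(B,P)$ over connected graphs $B$ without a root
and with at most $r+1$ vertices. If $r=n$, then $P$ is periodic and every
edge of $B$ has a parallel edge.
\end{proposition}
\begin{proof}
Write $X_i=H_{a_i,\chi_i}=\sum_{k>0}\chi_i(k)k^{-a_i}N_k$ for $i\le r$,
and $X_i=L_{\phi_i}$ for $i>r$. The sums over $k$ converge in every $L^p$
with $p<\infty$, since $\sum_kN_k=|\lambda|$ has finite moments. For fixed
$k$, the $L^p$-norms of $\frac14-s_xs_{x-k}$ and of $\xi_x$ decay
exponentially in $|x|$. We may therefore expand the cumulant by
multilinearity, using \eqref{Nk}.

Additive constants do not affect cumulants of order at least $2$, and the
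functions $\chi_i(k)[k]^{a_i}$ are even. Hence
\begin{multline*}
\kappa(X_1,\dots,X_n)=\frac{(-1)^n}{2^r}
\sum_{k_1,\dots,k_r}\ \sum_{x_1,\dots,x_n}\
\prod_{i\le r}\chi_i(k_i)[k_i]^{a_i}\prod_{i>r}\phi_i(x_i)\\
\times\kappa\bigl(s_{x_1}s_{x_1-k_1},\dots,s_{x_r}s_{x_r-k_r},
s_{x_{r+1}},\dots,s_{x_n}\bigr),
\end{multline*}
where all variables run over $\Z$. Apply \eqref{LSf} and \eqref{scum},
with $|\Sigma_i|=2$ for $i\le r$ and $|\Sigma_i|=1$ for $i>r$.

Given $\Pi$, let $B$ have the blocks $v\in\Pi$ as vertices, with labels
$d_v=|v|$. For $i\le r$, join the blocks containing the two elements of
$\Sigma_i$ by $a_i\ge2$ parallel edges. If these blocks coincide for some
$i$, then $\Pi$ contributes zero, because $[0]=0$. The condition on $\Pi$
implies that $B$ is connected, so it has at most $r+1$ vertices.

Since $n\ge2$, no $\Sigma_i$ is a union of blocks. It follows that a block
of size one lies in some $\Sigma_i$ with $i\le r$, and that the other
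element of $\Sigma_i$ lies in a larger block. Thus $B$ satisfies
Definition~\ref{graph}, and the functions $\phi_i$ are evaluated at heavy
vertices. The contribution of $\Pi$ is $\pm2^{-r}S_z(B,P)$, where $P$ is
the product of the $\chi_i$ and the $\phi_i$.
\end{proof}

\begin{lemma}\label{first}
We have $\bE_zH_{a,\chi}\in\cI_1$ for $a\ge2$. The expectation
$\bE_zL_\phi$ is a linear combination of $1$ and the functions
$W_{m,1,\eta}(z)$.
\end{lemma}
\begin{proof}
Put $p_x=\bE_zn_x$. Summing the identity
\[
p_x(1-p_{x-k})=\frac{q^k}{1-q^k}(p_{x-k}-p_x)
\]
over $x$ gives the well-known formula $\bE_zN_k=kq^k/(1-q^k)$. Therefore
\[
\bE_zH_{a,\chi}=\sum_{k,l\ge1}\chi(k)k^{1-a}q^{kl}
=D^{1-a}\sum_{k,l\ge1}\chi(k)l^{a-1}q^{kl}.
\]
The last sum belongs to $\cE$, because $a$ and $\chi$ are even. The second
assertion follows from
$\bE_z\xi_x=\frac12\delta_{x,0}-\bigl(c_1(zq^x)-\frac12\sgn x\bigr)$.
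\end{proof}

\subsection{Products of hook moments}

\begin{theorem}\label{main}
Let $r\ge0$.
\begin{enumerate}
\item If $f\in\cH_r$, then $\qb f\in\cI_r$.
\item If $f\in\cA\cdot\cH_r$, then $\qb f\in\QM\cdot\cI_r$.
\end{enumerate}
\end{theorem}
\begin{proof}
The expectation of a product is a sum, over the set partitions of its
factors, of products of joint cumulants.

(1) By Lemma~\ref{iter}, it is enough to show that the joint cumulant
$\kappa$ of $j$ negative hook moments belongs to $\cI_j$. For $j=1$, this
is Lemma~\ref{first}. For $j\ge2$, Propositions~\ref{cum}
and~\ref{transl} give a finite sum
\[
\kappa=\sum_iA_i(z)\,S(B_i,P_i),
\]
where each $A_i$ is a constant or a constant multiple of some
$W_{0,d,\eta}$ with $d\ge1$. The graphs $B_i$ are connected and rooted, of
rank at most $j$, and each of their edges has a parallel edge. The weight
$P_i$ is periodic, or is $k_v$ times a periodic function. By the last
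assertion of Lemma~\ref{DelCon} and Theorem~\ref{GST}(1), we have
$S(B_i,P_i)\in\cI_j$.

By \eqref{Eq}, $\kappa$ is independent of $z$. The displayed identity
extends from $z<0$ to $\CC^\times\setminus q^\Z$ by analytic continuation.
Take its mean value over $|z|=q^{1/2}$. By Lemma~\ref{W}(3), this replaces
each $A_i$ by a number independent of $q$. Hence $\kappa\in\cI_j$.

(2) By Lemma~\ref{linear}, $f$ is a linear combination of products of
linear statistics and at most $r$ negative hook moments. Consider a joint
cumulant of some of the factors, $j$ of which are negative hook moments.
By Lemma~\ref{first}, Propositions~\ref{cum} and~\ref{transl}, and
Theorem~\ref{GST}(2), it is a linear combination of $1$ and the functions
$W_{m,d,\eta}(z)$, $d\ge1$, with coefficients in $\QM\cdot\cI_j$. Thus
\[
\qb f=\sum_iA_i(z)F_i,\qquad F_i\in\QM\cdot\cI_r,
\]
where the sum is finite and the $A_i$ are polynomials in the functions
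$W_{m,d,\eta}$. Continue this identity analytically in $z$, put $z=e^s$,
and take the coefficient of $s^0$. By Lemma~\ref{W}(2), each $A_i$ is
replaced by an element of $\QM$.
\end{proof}

\begin{remark}
We have $\cI_0=\CC[\log q]$, and $\qb f$ is a power series in $q$. So for
$r=0$ the theorem says that $\qb f\in\QM$ for $f\in\cA$. For $N=1$ this is
the quasi-modularity statement of \cite{BO}; for higher levels, compare
\cite{vI}.
\end{remark}

\section{Applications}\label{s:app}

\subsection{Relation with hook length generating functions}
The weighted $t$-hook functions of Bringmann--Ono--Wagner \cite{BOW} are
\[
f_{a,t}(\lambda)=t^{a-1}\sum_{u\in\lambda,\ t\mid h_u}h_u^{-a}.
\]
If $t$ divides $N$, the indicator function of $t\Z$ is even and periodic.
Theorem~\ref{main} therefore has the following consequence.

\begin{corollary}
Let $a_1,\dots,a_n$ be even integers, of which $r$ are positive, and let
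$t_1,\dots,t_n$ divide $N$. Then
\[
\qb{f_{a_1,t_1}\cdots f_{a_n,t_n}}\in\QM\cdot\cI_r.
\]
If $r=n$, this series belongs to $\cI_r$.
\end{corollary}

The Nekrasov--Okounkov formula states that
\[
\log\Bigl\langle\prod_{u}\bigl(1+xh_u^{-2}\bigr)\Bigr\rangle_q
=x\sum_{n\ge1}\sigma_{-1}(n)q^n.
\]
The sum on the right is an element of $\cI_1$. For an arbitrary power
series in $h_u^{-2}$, we obtain the following.

\begin{corollary}
Let $N=1$, let $x_1,x_2,\dots$ be variables, and put
\[
w(\lambda)=\prod_{u\in\lambda}
\exp\Bigl(\sum_{j\ge1}x_jh_u^{-2j}\Bigr).
\]
The coefficient of a monomial of degree $r$ in $\log\qb w$ belongs to
$\cI_r$. For $f\in\Lambda^*$, the coefficient of such a monomial in
$\qb{fw}/\qb w$ belongs to $\QM\cdot\cI_r$.
\end{corollary}
\begin{proof}
We have $w=\exp\sum_jx_jH_{2j}$. Apply Theorem~\ref{main} and
Lemma~\ref{iter}.
\end{proof}

The substitution $x_j=\frac{(-1)^{j-1}}j\sum_iy_i^j$ gives the weight
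$\prod_i\prod_u(1+y_ih_u^{-2})$, with any number of parameters $y_i$.

\subsection{Expansions at \texorpdfstring{$q=1$}{q=1}}

\begin{corollary}\label{asym}
For $f\in\cA\cdot\cH_r$, there exist $Q\in\CC[\beta^{\pm1},\log\beta]$ and
$\gamma>0$ such that
\[
\langle f\rangle_{e^{-\beta}}=Q+O(e^{-\gamma/\beta}),\qquad\beta\to0^+.
\]
\end{corollary}
\begin{proof}
The continuous functions of $\beta>0$ having such an expansion form an
algebra. It contains $\QM$, by the transformation law of quasi-modular
forms at the cusp $0$. It is closed under taking primitives, because this
is true of $\CC[\beta^{\pm1},\log\beta]$ and because the error term can be
integrated from $0$. Since $D=-\partial_\beta$, it contains every
$\cI_r$. Now apply Theorem~\ref{main}.
\end{proof}

\begin{remark}
The formula $\qb{H_a}=\sum_n\sigma_{1-a}(n)q^n$ holds also for odd $a$.
The Mellin transform of this series in $\beta$ is
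$\Gamma(s)\zeta(s)\zeta(s+a-1)$. For large $j$, the coefficient of
$\beta^j$ in its asymptotic expansion is therefore
$(-1)^j\zeta(-j)\zeta(a-1-j)/j!$. If $a$ is odd, this is nonzero for all
large odd $j$. So the expansion does not terminate, and $\qb{H_a}$ does
not belong to any $\QM\cdot\cI_r$.
\end{remark}

\subsection{A double Eisenstein integral}
Let $N=1$ and $G_k=G_{0,k,1}$. Thus $G_k=2\sum_n\sigma_{k-1}(n)q^n$ for
even $k$, and $G_k=0$ for odd $k$. Put
\begin{align*}
F_1&=I(1,1,G_4,1,G_4)=D^{-3}(G_4\,D^{-2}G_4),\\
F_2&=I(1,1,1,G_4,G_4)=D^{-4}(G_4\,D^{-1}G_4).
\end{align*}

\begin{proposition}\label{example}
We have
\[
\qb{H_2H_4}-\qb{H_2}\qb{H_4}=3F_1+9F_2
+D^{-5}\Bigl(-\tfrac7{10}G_8+\tfrac54G_6-\tfrac1{20}G_4\Bigr).
\]
\end{proposition}
\begin{proof}
The left side is $\kappa=\kappa(H_2,H_4)$. In the proof of
Proposition~\ref{cum}, the set partitions which contribute are four with
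three blocks and two with two blocks. They give
\[
\kappa=-\sum_{t,i,j}[i]^2[j]^4c_2(zq^t)c_1(zq^{t+i})c_1(zq^{t+j})
+\frac12\sum_{t,i}[i]^6c_2(zq^t)c_2(zq^{t+i}).
\]
Average over $|z|=q^{1/2}$. For $m=0$ and $\eta=1$, we have $\pi(j)=j$,
and the mean value of \eqref{tsum} is $\sum_Jr_{J,1}l_J$. By \eqref{rdef},
for the first product this equals
\[
iC_2(i)C_1(j-i)+jC_2(j)C_1(i-j)+\delta_{i,j}\,iC_3(i),
\]
and for the second product it equals $iC_3(i)$. Define
\[
U(p,n;d,e)=\sum_{i,j\ne0}i^{-p}j^{-n}C_d(i)C_e(i-j).
\]
We obtain
\begin{equation}\label{kU}
\kappa=U(1,4;2,1)+U(3,2;2,1)-\tfrac12D^{-5}G_8.
\end{equation}

All the sums $U$ below satisfy $p+n+d+e=8$ and $d\ge2$, and $e=1$ occurs
only for $n\in\{2,4\}$. They vanish at $q=0$. For $p,n\ge1$, formula
\eqref{DC} gives
\begin{multline}\label{Urec}
DU(p,n;d,e)=U(p-1,n;d+1,e)\\+U(p-1,n;d,e+1)-U(p,n-1;d,e+1).
\end{multline}
Let $\cR_n$ be the span of $D^{-n}G_4$, $D^{-n}G_6$, $D^{-n}G_8$ and
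$D^{1-n}G_6$. We have $\sum_{j\ne0}j^{-n}C_d(j)=D^{-n}G_{n+d}$ whenever
$d\ge2$ or $n\ge2$ is even. Hence \eqref{cprod} gives
\begin{equation}\label{Up}
U(p,0;d,e)\equiv G_e\,D^{-p}G_{p+d}\pmod{\cR_p}.
\end{equation}
Summing over $i$ by \eqref{tsum} and \eqref{rdef}, we get, modulo
$\cR_n$,
\begin{equation}\label{Un}
U(0,n;d,e)\equiv(-1)^e\sum_{k\in\{2,4,6\}}
\left[\binom{d-1}{k-1}+\binom{e-1}{k-1}\right]G_k\,D^{-n}G_{8-k}.
\end{equation}
Here the terms $r_{J,0}$ contribute multiples of $D^{-n}G_4$, $D^{-n}G_6$
and $D^{-n}G_8$, and the term containing $\pi$ contributes a multiple of
$D^{1-n}G_6$.

Iterate \eqref{Urec} until $p$ or $n$ vanishes. This gives
\begin{align*}
U(1,4;2,1)={}&\sum_{j=0}^3(-1)^jD^{-j-1}
\bigl(U(0,4-j;3,1+j)+U(0,4-j;2,2+j)\bigr)\\
&+D^{-4}U(1,0;2,5),\\
U(3,2;2,1)={}&\sum_{j=0}^1\sum_{m=0}^3(-1)^j\binom{j+2}2\binom3m
D^{-3-j}U(0,2-j;5-m,1+j+m)\\
&+\sum_{m=0}^2\sum_{l=0}^m(m+1)\binom ml
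D^{-2-m}U(3-m,0;2+m-l,3+l).
\end{align*}
We substitute \eqref{Up} and \eqref{Un}, and compute modulo $\cR_5$.

In the first identity, the last term vanishes since $G_5=0$. The
coefficient of $D^{-j-1}(G_kD^{j-4}G_{8-k})$ is
$\binom j{k-2}-\binom1{k-2}$. It is nonzero only for $k=4$ and $j=2,3$, so
$U(1,4;2,1)\equiv F_1+3F_2$.

In the second identity, the first double sum vanishes, because
\[
\sum_{m=0}^3(-1)^m\binom3m
\left[\binom{4-m}{k-1}+\binom{j+m}{k-1}\right]=0
\qquad(j=0,1;\ k=2,4,6).
\]
In the second double sum only $l=1$ contributes, so
$U(3,2;2,1)\equiv2F_1+6F_2$.

By \eqref{kU}, we conclude that $\kappa-3F_1-9F_2\in\cR_5$. The
coefficient of $q^n$ in $D^5(\kappa-3F_1-9F_2)$ is therefore
\[
\alpha_1\sigma_7(n)+\alpha_2\sigma_5(n)+\alpha_3\,n\sigma_5(n)
+\alpha_4\sigma_3(n)
\]
for some constants $\alpha_i$. The partitions of size at most $5$ give
\[
\kappa=q+\tfrac{21}{32}q^2+\tfrac{217}{243}q^3+\tfrac{1759}{3072}q^4
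+\tfrac{12879}{12500}q^5+O(q^6),
\]
and hence
\[
D^5(\kappa-3F_1-9F_2)=q-99q^2-2456q^3-20483q^4-101574q^5+O(q^6).
\]
The first four coefficients give a linear system whose unique solution is
\[
(\alpha_1,\alpha_2,\alpha_3,\alpha_4)
=\bigl(-\tfrac75,\tfrac52,0,-\tfrac1{10}\bigr).
\]
This proves the identity. The fifth coefficient provides a check.
\end{proof}

\begin{corollary}
The series $\qb{H_2H_4}$ does not belong to the algebra generated by $\QM$
and $\cI_1$.
\end{corollary}
\begin{proof}
Matthes \cite{Ma} proved that the iterated integrals of the words in a
basis of $\CC E_2\oplus\CC[E_4,E_6]$ are linearly independent over $\QM$.
In particular, this holds for the words in $1,G_2,G_4,\dots$. Write
$\mathsf x$ and $\mathsf y$ for the letters $1$ and $G_4$. Define a
$\QM$-linear functional $\ell$ on $\bigcup_r\QM\cdot\cI_r$ by sending
$I(w)$ to the coefficient of the word $w$ in the Lie polynomial
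\[
[\ad_{\mathsf x}^2\mathsf y,\ \ad_{\mathsf x}\mathsf y].
\]
Then $\ell$ vanishes on $\cI_1$. A Lie polynomial is orthogonal to every
shuffle of two nonempty words \cite[Theorem 3.1]{Re}, so $\ell$ vanishes
on the whole algebra generated by $\QM$ and $\cI_1$. On the other hand,
$\ell(F_1)=1$ and $\ell(F_2)=0$. By Proposition~\ref{example}, we have
$\ell\bigl(\qb{H_2H_4}\bigr)=3$.
\end{proof}

\begin{remark}
Theorem~\ref{main} is an inclusion, and we have not determined which
iterated Eisenstein integrals occur. In particular, we do not know whether
the $q$-brackets of products of negative hook moments of level one can
always be expressed through elliptic multiple zeta values.
\end{remark}

\end{document}
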